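\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\sm}{\mathrm{Sm}_k}
\newcommand{\smc}{\widetilde{\mathrm{Cor}}_k}
\newcommand{\corr}{\tilde{\mathrm{c}}}
\newcommand{\wCH}{\widetilde{\mathrm{CH}}{}}
\newcommand{\dv}{\widetilde{\mathrm{div}}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\sKMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal O}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb{G}_m}
\newcommand{\nis}{\mathrm{Nis}}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
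\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{A short proof of strict $\AA^1$-invariance for $\MW$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'eglise and Fasel that the Nisnevich sheaf associated with an $\AA^1$-invariant presheaf with Milnor-Witt transfers is strictly $\AA^1$-invariant, and that this sheaf and its cohomology can be computed in the Zariski topology. The proof rests on two explicit divisors and on Gabber's presentation lemma. It uses no framed correspondences, no contractions and no purity theorem for the given sheaf.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The purpose of this note is to give a short proof of the theorem on which the theory of $\MW$-motivic complexes is built, namely \cite[Theorem 3.2.9]{DF}. It says that if $F$ is an $\AA^1$-invariant $\MW$-presheaf over an infinite perfect field, then all the presheaves $\HH^n_\nis(-,F_\nis)$ are $\AA^1$-invariant, that $F_\zar=F_\nis$, and that the Zariski and Nisnevich cohomology of this sheaf agree (Theorem \ref{thm:main} below).

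For ordinary transfers the result is due to Voevodsky \cite{Voe}. D\'eglise and Fasel obtain the $\MW$-version from the theorem of Garkusha and Panin on framed presheaves \cite{GP}, completed in characteristic $2$ in \cite{DP}, and from Morel's theory of strictly $\AA^1$-invariant sheaves. Proofs that stay within $\MW$-correspondences were given by Kolderup for $\HH^0$ in characteristic $0$ \cite{Kol} and by Druzhinin and Kolderup in all degrees \cite{DK}. The latter paper is the closest to ours. A streamlined account of the framed case is given by Bachmann and Elmanto \cite[\S 5]{BE}. These proofs follow Voevodsky's plan. They first establish injectivity on the affine line, Zariski excision on the relative affine line, injectivity for local schemes and \'etale excision, with a separate homotopy for each injectivity or surjectivity statement. Higher cohomology is then treated by reducing to smooth divisors and computing cohomology with supports in terms of the contraction $F_{-1}$. Of this plan we keep only local injectivity and the surjective half of \'etale excision, and we obtain both from a single formula.

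In Section \ref{sec:transfers}, we recall how a function on a relative curve defines a finite $\MW$-correspondence, a construction taken from \cite{FO} and \cite{DK}, and we put transfers on Nisnevich cohomology. This material is known (compare \cite[Lectures 6 and 13]{MVW} and \cite[\S 1.2, \S 3.1]{DF}), and we include proofs so as to use no result of \cite{DF}. In Section \ref{sec:nbhd}, we consider an \'etale neighborhood of a divisor of $\AA^1_Y$ which is finite over $Y$ and may be singular. The zero locus of the function $t-a+\psi^N(\psi-b)^2$ gives the two statements just mentioned. The idea of using a function with prescribed behavior along the divisor and at infinity is common to all the works above. Here the function is written down once and for all.

The theorem is proved in Section \ref{sec:strict}. In degree $0$, we specialize the divisor of $f(t)^2(t-a)+b$ to $b=0$. This replaces both theorems on the affine line and the injective half of \'etale excision. In higher degrees, Gabber's lemma moves a class on $X\times\AA^1$ to $Y\times\AA^1\times\AA^1$, in the manner of \cite{CTHK} and \cite{Mor}, and we then exchange the roles of the two affine lines. This replaces contractions and purity. As far as we know, the closed formula, the specialization argument and the exchange argument are new.

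\section*{Conventions}

Throughout, $k$ is an infinite perfect field, and a \emph{smooth scheme} is a separated smooth $k$-scheme of finite type. They form the category $\sm$. Our arguments make no use of the characteristic of $k$. Presheaves take values in abelian groups. This covers modules over a ring of coefficients, since the theorem only concerns the underlying abelian presheaves.

A \emph{distinguished square} is given by an open subscheme $U\subset X$ and an \'etale morphism of smooth schemes $V\to X$ which is an isomorphism over the reduced complement of $U$. We put $W=U\times_XV$. We use the following standard facts on the Nisnevich topology; for the first two, see \cite[\S 3, Proposition 1.4, Remark 1.7, Proposition 1.16]{MV}.
\begin{enumerate}
\item[(N1)] A presheaf $P$ with $P(\emptyset)=0$ is a sheaf if and only if
\[
0\to P(X)\to P(U)\oplus P(V)\to P(W)
\]
is exact for all distinguished squares. Each such square gives a long exact Mayer-Vietoris sequence in the cohomology of any sheaf.
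\item[(N2)] If in addition the last map above is always onto, then $\HH^n_\nis(X,P)=0$ for all $n>0$ and all $X$.
\item[(N3)] A Nisnevich cover of a smooth scheme has a section over a dense open subscheme.
\end{enumerate}

\section{$\MW$-transfers on cohomology}\label{sec:transfers}

\subsection{Reminder on correspondences and divisors}

\begin{num}\label{num:corr}
Let $\smc$ be the additive category of finite $\MW$-correspondences of Calm\`es and Fasel \cite{CF}. Its objects are the smooth schemes and, for $X$ of pure dimension $d$, the morphisms from $S$ to $X$ form the group
\[
\corr(S,X)=\varinjlim_T\wCH^d_T(S\times X,\omega_X).
\]
Here $T$ ranges over the reduced closed subschemes whose components are finite and surjective over components of $S$. Since $T$ has codimension $d$, each term is a group of cycles in the Rost-Schmid complex of $\sKMW_d$, and the transition maps are injective. We identify a morphism of schemes with its graph. An \emph{$\MW$-presheaf} is an additive presheaf on $\smc$. The following formal properties come with the construction \cite[\S\S 3--5]{CF}.
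\begin{enumerate}
\item[(C1)] Composition with a morphism $S'\to S$ is pull-back, and composition with a morphism $X\to X'$ is push-forward.
\item[(C2)] The group $\wCH^d_T$ is additive for disjoint unions of supports. If $q:X'\to X$ is \'etale and maps a support $T'\subset S\times X'$ isomorphically onto $T$, then $q_*$ is an isomorphism from $\wCH^d_{T'}$ to $\wCH^d_T$. In particular, for $X'\subset X$ open, $\corr(S,X')$ is the subgroup of $\corr(S,X)$ of correspondences supported in $S\times X'$.
\item[(C3)] If $S$ is the henselization of a smooth scheme at a point, the stalk $\corr(S,X)$ of $\corr(-,X)$ is given by the same formula, and (C2) holds for it.
\end{enumerate}
\end{num}

\begin{num}
Let $C\to\AA^1_Y$ be an \'etale morphism of smooth schemes, with $Y$ smooth, and write $t$ for the coordinate of $\AA^1_Y$ as well as for its pull-back to $C$. Let $S\to Y$ be a morphism of smooth schemes, and let $\Phi$ be a function on $S\times_YC$ whose zero locus $V(\Phi)$ is finite over $S$. Then $V(\Phi)$ has pure codimension $1$, so its components are surjective over components of $S$. The symbol $[\Phi]$ is a section of $\sKMW_1$ outside $V(\Phi)$. Its boundary
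\[
\partial[\Phi]\in\HH^1_{V(\Phi)}(S\times_YC,\sKMW_1)
\]
is the sum of the residues of $[\Phi]$ at the generic points of $V(\Phi)$. Trivializing $\omega_{C/Y}$ by $dt$ and pushing forward along the closed immersion $S\times_YC\to S\times C$, we get a correspondence
\[
\dv(\Phi)\in\corr(S,C)
\]
supported on $V(\Phi)$.
\end{num}

\begin{lm}\label{lm:div}
\begin{enumerate}
\item For any morphism of smooth schemes $g:S'\to S$, we have $\dv(\Phi)\circ g=\dv(g^*\Phi)$.
\item Let $\gamma:S\to C$ be a $Y$-morphism whose graph $\Gamma\subset S\times_YC$ has ideal $I$. If $\Phi\equiv t-\gamma^*t$ modulo $I^2$, then $V(\Phi)=\Gamma\sqcup T$ for a closed subset $T$, and $\dv(\Phi)-\gamma$ is supported on $T$.
\item If $V(\Psi)$ is also finite over $S$, then $\dv(\Phi^2\Psi)=\dv(\Phi^2)+\dv(\Psi)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The class $\partial[\Phi]$ is compatible with pull-backs. The immersion $S\times_YC\to S\times C$ and its base change to $S'\times C$ are closed immersions of smooth schemes of the same codimension. Hence the base change formula for Tor-independent squares \cite[Proposition 3.2]{CF} applies.

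(2) As $C\to\AA^1_Y$ is \'etale, $\delta=t-\gamma^*t$ generates $I$ near $\Gamma$. There we have $\Phi=u\delta$ with $u|_\Gamma=1$, so $\Gamma$ is open and closed in $V(\Phi)$. The residue of $[\Phi]=[u]+\langle u\rangle[\delta]$ along $\Gamma$, computed with the uniformizer $\delta$, is $\langle1\rangle$. Since the differential of $\delta$ relative to $S$ is $dt$, the part of $\dv(\Phi)$ supported on $\Gamma$ is the push-forward of $\langle1\rangle\in\sKMW_0(S)$ along $(\id,\gamma):S\to S\times C$. This is by definition the correspondence $\gamma$.

(3) In $\KMW_1$ of a field, $[\Phi^2\Psi]=[\Phi^2]+\langle\Phi^2\rangle[\Psi]$, and $\langle\Phi^2\rangle=1$ because $\KMW_0$ is the Grothendieck-Witt ring \cite[Lemma 3.10]{Mor}. Now take residues.
\end{proof}

\subsection{Transfers on Nisnevich cohomology}

\begin{lm}\label{lm:square}
Let $S$ be the henselization of a smooth scheme at a point. For any distinguished square, the sequence
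\[
0\to\corr(S,W)\to\corr(S,U)\oplus\corr(S,V)\to\corr(S,X)\to0
\]
is exact.
\end{lm}

\begin{proof}
Let $\kappa$ be the residue field of $S$. A finite $S$-scheme is a finite sum of henselian local schemes. Therefore
\[
\corr(S,X)=\bigoplus_p\corr_p(S,X),
\]
where $p$ ranges over the closed points of $X_\kappa$ and $\corr_p(S,X)$ consists of the correspondences supported on a local scheme with closed point $p$.

Let $q:X'\to X$ be \'etale, and let $p'\in X'_\kappa$ be a point above $p$ with the same residue field. A local support with closed point $p$ is henselian, so it lifts uniquely to $S\times X'$ through $p'$. Conversely, let $T'\subset S\times X'$ be a local support with closed point $p'$. The morphism $T'\to S\times X$ is finite and unramified, and its fiber at $p$ is $\spec\kappa(p)$, so it is a closed immersion by Nakayama's lemma. By (C2), $q_*:\corr_{p'}(S,X')\to\corr_p(S,X)$ is an isomorphism.

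It follows that $\corr(S,W)\to\corr(S,V)$ and $\corr(S,U)\to\corr(S,X)$ are injective, with cokernels the sums of the groups $\corr_p$ over the closed points of $(V\setminus W)_\kappa$ and $(X\setminus U)_\kappa$ respectively. It also follows that $V\to X$ identifies these two cokernels. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:transfers}
Let $F$ be an $\MW$-presheaf. The presheaves $\HH^n_\nis(-,F_\nis)$ on $\sm$ extend to $\MW$-presheaves, in such a way that $F\to F_\nis$ is a morphism of $\MW$-presheaves.
\end{prop}

\begin{proof}
Let $S$ range over a set of representatives of the henselizations of smooth schemes at their points. Embed each stalk $F(S)$ in a divisible group $J_S$, and put
\[
I(F)(X)=\prod_S\Hom\big(\corr(S,X),J_S\big).
\]
This is an $\MW$-presheaf. By Lemma \ref{lm:square}, (N1) and (N2), it is a Nisnevich sheaf with no higher cohomology. The rule $s\mapsto(\alpha\mapsto\alpha^*s)$ defines a morphism of $\MW$-presheaves $F\to I(F)$. Taking for $\alpha$ the canonical maps from the henselizations of $X$, we see that a section in its kernel has zero germs. So $F_\nis\to I(F)$ is injective.

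Put $I^{-1}=F$, $I^0=I(F)$ and $I^{m+1}=I(\coker(I^{m-1}\to I^m))$ for $m\geq0$, with cokernels taken in $\MW$-presheaves. Since sheafification is exact, $I^0\to I^1\to\cdots$ is an acyclic resolution of $F_\nis$. Its cohomology presheaves are $\MW$-presheaves, and they restrict to $\HH^n_\nis(-,F_\nis)$ on $\sm$.
\end{proof}

\section{\'Etale neighborhoods}\label{sec:nbhd}

\subsection{Definitions and existence}

\begin{df}\label{df:nbhd}
Let $Y=\spec A$ be a smooth affine scheme and $f\in A[t]$ a monic polynomial. We write
\[
Z=V(f)\subset\AA^1_Y,\qquad\Omega=\AA^1_Y\setminus Z.
\]
A \emph{neighborhood} of $Z$ is an \'etale morphism of smooth schemes $\pi:U\to\AA^1_Y$ such that $\pi^{-1}(Z)\to Z$ is an isomorphism. We then regard $Z$ as a closed subscheme of $U$, and denote by $j:U^\circ\to U$ its open complement. The neighborhood is \emph{good} if there is a function $\psi$ on $U$ which vanishes on $Z$ and defines a finite $Y$-morphism $U\to\AA^1_Y$.
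\end{df}

The next proof is the classical argument for semi-ampleness found in the proof of the Nakai-Moishezon criterion \cite[V.1.10]{Har}.

\begin{lm}\label{lm:good}
Every neighborhood $U$ of $Z$ has an open subscheme which is a good neighborhood of $Z$.
\end{lm}

\begin{proof}
By Zariski's main theorem, $U$ is open in a scheme $\bar U$ finite over $\PP^1_Y$. Let $\mathcal I$ be the ideal of $\bar U\setminus U$. Being finite over $Y$, the scheme $Z$ is closed in $\bar U$. It is therefore an effective Cartier divisor on $\bar U$, with equation $f$ on $U$. For $m\geq1$ we get exact sequences
\[
0\to\mathcal I((m-1)Z)\to\mathcal I(mZ)\to\OO_Z\to0.
\]
As $Z$ is affine, the maps $\HH^1(\bar U,\mathcal I((m-1)Z))\to\HH^1(\bar U,\mathcal I(mZ))$ are onto. These $A$-modules are noetherian, so the maps are bijective for large $m$. For such an $m$, the element $1\in\OO(Z)$ lifts to a section $\sigma$ of $\mathcal I(mZ)\subset\OO(mZ)$.

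The canonical section $\sigma_0$ of $\OO(mZ)$ vanishes exactly on $Z$, so it has no common zero with $\sigma$. Thus $\psi=\sigma_0/\sigma$ is a $Y$-morphism $\bar U\to\PP^1_Y$, necessarily proper. The preimage $U'$ of $\AA^1_Y$ is the locus $\sigma\neq0$. Hence $Z\subset U'\subset U$, and $\psi$ vanishes on $Z$. A fiber of $\psi:U'\to\AA^1_Y$ is proper over a field and, by means of $\pi$, quasi-finite over the affine line over that field. So the fibers are finite, and the proper morphism $\psi:U'\to\AA^1_Y$ is finite.
\end{proof}

\begin{num}
Gabber's presentation lemma is the following general position statement, valid over any infinite field \cite[Theorem 3.1.1]{CTHK}. Let $X$ be smooth, affine and irreducible of dimension $d$, let $D\subsetneq X$ be a reduced closed subscheme, and let $x\in D$. Then there are an open neighborhood $U$ of $x$, an open subscheme $Y\subset\AA^{d-1}$ and an \'etale morphism $\pi:U\to\AA^1_Y$ such that $D\cap U$ is finite over $Y$, the restriction of $\pi$ to $D\cap U$ is a closed immersion, and $\pi^{-1}(\pi(D\cap U))=D\cap U$. We use it in the following form.
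\end{num}

\begin{lm}\label{lm:gabber}
Let $X$ be a smooth scheme, $X^\circ\subset X$ a dense open subscheme and $x\in X\setminus X^\circ$. There exist $Y$ and $f$ as in Definition \ref{df:nbhd}, and a good neighborhood $\pi:U\to\AA^1_Y$ of $Z$, such that $U$ is an open neighborhood of $x$ in $X$, $U^\circ\subset X^\circ$, and $\Omega\to Y$ has a section.
\end{lm}

\begin{proof}
We may assume that $X$ is affine and irreducible. Apply Gabber's lemma to a reduced hypersurface $D$ containing $X\setminus X^\circ$, and let $y\in Y$ be the image of $x$. We may replace $Y$ by any open neighborhood of $y$, and $U$ by its preimage. So we may assume that $Y=\spec A$ is a principal open subscheme of $\AA^{d-1}$. Then $A[t]$ is factorial, and the hypersurface $Z=\pi(D\cap U)$ is defined by one polynomial $f$. Since $Z$ is finite over $Y$, we can take $f$ monic. The scheme $\pi^{-1}(Z)$ is reduced, so $U$ is a neighborhood of $Z$. As $k$ is infinite, there is $\lambda\in k$ such that $f(\lambda)$ does not vanish at $y$. After inverting $f(\lambda)$, the equation $t=\lambda$ gives a section of $\Omega\to Y$. Finally we shrink $U$ by Lemma \ref{lm:good}, which keeps the point $x\in Z$.
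\end{proof}

\subsection{An explicit correspondence}

Let $\pi:U\to\AA^1_Y$ be a good neighborhood of $Z$, with its function $\psi$. Consider the morphism $g=(\pi,\psi):U\to\AA^1_Y\times\AA^1$ and its restriction $g^\circ:U^\circ\to\Omega\times\AA^1$. We show that the identity of $U$ factors through $g$, up to a correspondence which avoids $Z$.

\begin{prop}\label{prop:formula}
There are correspondences
\[
\alpha\in\corr(\AA^1_Y\times\AA^1,U),\qquad\alpha^\circ\in\corr(\Omega\times\AA^1,U^\circ),\qquad\beta\in\corr(U,U^\circ)
\]
such that
\begin{equation}\label{eq:formula}
\alpha|_{\Omega\times\AA^1}=j\circ\alpha^\circ,\qquad
\alpha\circ g=\id_U+j\circ\beta,\qquad
\alpha^\circ\circ g^\circ=\id_{U^\circ}+\beta\circ j.
\end{equation}
\end{prop}

\begin{proof}
Since $\OO(U)$ is finite over $A[\psi]$, there is a relation
\begin{equation}\label{eq:integral}
t^r+p_1(\psi)t^{r-1}+\dots+p_r(\psi)=0
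\end{equation}
in which the $p_i$ are polynomials over $A$. Choose $N\geq1$ with $N\geq\deg p_i$ for all $i$. Write $(a,b)$ for the coordinates of $S=\AA^1_Y\times\AA^1$, and consider on $S\times_YU$ the function
\[
\Phi=t-a+\psi^N(\psi-b)^2.
\]
On $V(\Phi)$ we may substitute $t=a-\psi^N(\psi-b)^2$ in \eqref{eq:integral}. The term $t^r$ becomes a polynomial in $\psi$ of degree $r(N+2)$ with leading coefficient $\pm1$, and the other terms have smaller degree. So $\psi$ is integral over $A[a,b]$ on $V(\Phi)$, and $V(\Phi)$ is finite over $S$. We put $\alpha=\dv(\Phi)$.

On $S\times_YZ$ we have $\Phi=t-a$, so $f(a)=f(t)=0$ on $V(\Phi)\cap(S\times_YZ)$. Hence over $\Omega\times\AA^1$ the support of $\alpha$ avoids $Z$. By (C2), this defines $\alpha^\circ$ and gives the first identity.

By Lemma \ref{lm:div}(1), $\alpha\circ g$ is the divisor of the function
\[
(x,y)\longmapsto t(y)-t(x)+\psi(y)^N\big(\psi(y)-\psi(x)\big)^2
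\]
on $U\times_YU$. This function is congruent to $t(y)-t(x)$ modulo the square of the ideal of the diagonal $\Delta$. By Lemma \ref{lm:div}(2), its zero locus is $\Delta\sqcup T$, and $\alpha\circ g-\id_U$ is supported on $T$. At a geometric point $(x,y)$ of the zero locus with $y\in Z$, we have $\pi(x)=\pi(y)$. As $\pi$ is an isomorphism over $Z$, this forces $x=y$. Thus $T\subset U\times U^\circ$, which defines $\beta$ and gives the second identity.

The first two identities give $j\circ\alpha^\circ\circ g^\circ=\alpha\circ g\circ j=j\circ(\id_{U^\circ}+\beta\circ j)$. Composition with $j$ on the left is injective by (C2), so the third identity follows.
\end{proof}

\subsection{Presheaves}

Let $E$ be an $\MW$-presheaf which is \emph{$\AA^1$-invariant}, meaning that $E(X)\to E(X\times\AA^1)$ is bijective for every smooth scheme $X$.

\begin{cor}\label{cor:surj}
For any good neighborhood $U$ of $Z$, the map $E(\Omega)\oplus E(U)\to E(U^\circ)$ is onto.
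\end{cor}

\begin{proof}
For $e\in E(U^\circ)$, the third identity of \eqref{eq:formula} gives $e=(g^\circ)^*(\alpha^\circ)^*e-j^*\beta^*e$. The element $(\alpha^\circ)^*e\in E(\Omega\times\AA^1)$ comes from $E(\Omega)$, and $\beta^*e$ lies in $E(U)$.
\end{proof}

\begin{cor}\label{cor:inj}
Let $X$ be a smooth scheme. A section $e\in E(X)$ which vanishes on a dense open subscheme $X^\circ$ vanishes Zariski locally on $X$.
\end{cor}

\begin{proof}
Let $x\in X\setminus X^\circ$, take $U$ as in Lemma \ref{lm:gabber}, and restrict $e$ to $U$. Then $j^*e=0$, so $e=g^*\alpha^*e$ by the second identity of \eqref{eq:formula}. The element $\alpha^*e\in E(\AA^1_Y\times\AA^1)$ is the pull-back of some $e_0\in E(Y)$, and it vanishes on $\Omega\times\AA^1$ by the first identity. Since $\Omega\to Y$ has a section, $e_0=0$. So $e$ vanishes on $U$.
\end{proof}

\section{Strict $\AA^1$-invariance}\label{sec:strict}

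\subsection{The associated sheaf}

We can now turn to the theorem of D\'eglise and Fasel. In their notation, $F_\nis$ is the sheaf underlying the $\MW$-sheaf $\tilde a(F)$.

\begin{thm}\label{thm:main}
Let $k$ be an infinite perfect field and $F$ an $\AA^1$-invariant $\MW$-presheaf. Then $F_\zar\to F_\nis$ is an isomorphism, and for every smooth scheme $X$ and every $n\geq0$ the two maps
\[
\HH^n_\zar(X,F_\nis)\longrightarrow\HH^n_\nis(X,F_\nis)\longrightarrow\HH^n_\nis(X\times\AA^1,F_\nis)
\]
are isomorphisms.
\end{thm}

\begin{num}\label{num:shrink}
The proof occupies the rest of the section. We fix $F$ and write $\HH^n=\HH^n_\nis(-,F_\nis)$, which is an $\MW$-presheaf by Proposition \ref{prop:transfers}. Let $p:\AA^1_Y\to Y$ be the projection and $i$ the zero section. We call a class $c\in\HH^n(\AA^1_Y)$ \emph{constant} if it lies in the image of $p^*$, or equivalently if $c=p^*i^*c$. Thus $\HH^n$ is $\AA^1$-invariant if and only if all such classes are constant.

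We shall use the following remark twice. Let $Y$ be smooth and connected, and let a dense open subscheme of $\AA^1_Y$ be given. After replacing $Y$ by a dense affine open subscheme, the given open subscheme contains $\Omega=\AA^1_Y\setminus V(f)$ for some monic $f$. Indeed, it suffices to take a nonzero polynomial vanishing on its complement and to invert the leading coefficient.
\end{num}

\begin{prop}\label{prop:H0}
The sheaf $\HH^0=F_\nis$ is $\AA^1$-invariant.
\end{prop}

\begin{proof}
We first observe:
\begin{quote}
$(*)$ a section of $F_\nis$ which vanishes on a dense open subscheme is zero.
\end{quote}
After passing to a Nisnevich cover, we may assume that the section comes from a section $e$ of $F$. By (N3), $e$ vanishes on a dense open subscheme, and Corollary \ref{cor:inj} gives $(*)$.

Let $s\in F_\nis(\AA^1_Y)$ with $Y$ connected. To show that $s-p^*i^*s=0$, we may shrink $Y$, by $(*)$. So by (N3) and Paragraph \ref{num:shrink} we may assume that $Y$ is affine and that $s|_\Omega$ comes from $F(\Omega)$, for some monic $f$. Let $S=\AA^2_Y$, with coordinates $(a,b)$. The function
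\[
\Psi=f(t)^2(t-a)+b
\]
on $S\times_Y\AA^1_Y$ is monic in $t$, so it defines $\dv(\Psi)\in\corr(S,\AA^1_Y)$. Put $\sigma=\dv(\Psi)^*s\in F_\nis(S)$.

Where $b\neq0$, the zero locus of $\Psi$ avoids $V(f)$, so that $\dv(\Psi)$ factors through $\Omega$. Hence the restriction of $\sigma$ to $\{b\neq0\}$ comes from $F(Y\times\AA^1\times\GG)=F(Y\times\GG)$. If $\rho:S\to S$ denotes the map $(a,b)\mapsto(0,b)$, it follows that $\sigma-\rho^*\sigma$ vanishes where $b\neq0$. By $(*)$ it vanishes everywhere. In particular $\sigma|_{b=0}\in F_\nis(\AA^1_Y)$ is constant.

On the other hand, Lemma \ref{lm:div} gives
\[
\dv(\Psi)|_{b=0}=\dv\big(f(t)^2\big)+\dv(t-a)=\varepsilon\circ p+\id_{\AA^1_Y},
\]
where $\varepsilon=\dv(f^2)\in\corr(Y,\AA^1_Y)$. Therefore $s=\sigma|_{b=0}-p^*\varepsilon^*s$ is constant.
\end{proof}

\subsection{Higher cohomology}

\begin{num}\label{num:N}
We argue by induction on the degree. In this subsection we fix $n\geq1$ and assume that $\HH^{n-1}$ is $\AA^1$-invariant. For $m\geq0$, put
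\[
\mathcal N^m(X)=\ker\big(i^*:\HH^m(X\times\AA^1)\to\HH^m(X)\big).
\]
The decomposition $\HH^m(X\times\AA^1)=\HH^m(X)\oplus\mathcal N^m(X)$ is compatible with Mayer-Vietoris sequences. So every distinguished square gives an exact sequence
\[
\mathcal N^{n-1}(W)\to\mathcal N^n(X)\to\mathcal N^n(U)\oplus\mathcal N^n(V)\to\mathcal N^n(W).
\]
Since $\mathcal N^{n-1}=0$, the presheaf $\mathcal N^n$ is a Nisnevich sheaf, by (N1).
\end{num}

\begin{lm}\label{lm:finite}
Let $Y$ be a smooth affine scheme and $f\in\OO(Y)[t]$ a monic polynomial. A class $c\in\HH^n(\AA^1_Y)$ which vanishes on $\Omega$ is constant.
\end{lm}

\begin{proof}
The class $c-p^*i^*c$ is a section over $Y$ of the sheaf $\mathcal N^n$. So it suffices to show, for each $y\in Y$, that $c$ vanishes once $Y$ is replaced by a suitable affine Nisnevich neighborhood of $y$.

As $n>0$, the class $c$ vanishes on some Nisnevich cover $V\to\AA^1_Y$. The base change of $Z$ to the henselization of $Y$ at $y$ is a finite sum of henselian local schemes, so it lifts to $V$. After replacing $Y$, we may therefore assume that $Z$ lifts to $V$. The image of this lift is open and closed in the preimage of $Z$. Removing the rest of that preimage from $V$, we get a neighborhood $U$ of $Z$ on which $c$ vanishes. By Lemma \ref{lm:good} we may take $U$ good.

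Consider the Mayer-Vietoris sequence
\[
\HH^{n-1}(\Omega)\oplus\HH^{n-1}(U)\to\HH^{n-1}(U^\circ)\to\HH^n(\AA^1_Y)\to\HH^n(\Omega)\oplus\HH^n(U).
\]
The first map is onto, by Corollary \ref{cor:surj} applied to the $\AA^1$-invariant $\MW$-presheaf $\HH^{n-1}$. So the last map is injective, and $c=0$.
\end{proof}

\begin{prop}\label{prop:Hn}
If $n\geq1$ and $\HH^{n-1}$ is $\AA^1$-invariant, then so is $\HH^n$.
\end{prop}

\begin{proof}
Let $X$ be smooth and connected, and let $c\in\mathcal N^n(X)$. We must show that $c=0$. As $n>0$, the class $c$ vanishes on a dense open subscheme of $X\times\AA^1$, by (N3). By Paragraph \ref{num:shrink} and Lemma \ref{lm:finite}, it is constant over a dense open subscheme $X^\circ\subset X$. Since $i^*c=0$, its image in $\mathcal N^n(X^\circ)$ is zero.

Let $x\in X\setminus X^\circ$, and take $\pi:U\to\AA^1_Y$ as in Lemma \ref{lm:gabber}. The sections $c|_U\in\mathcal N^n(U)$ and $0\in\mathcal N^n(\Omega)$ agree on $U^\circ$. As $\mathcal N^n$ is a sheaf, they glue to a class
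\[
c'\in\mathcal N^n(\AA^1_Y)\subset\HH^n(\AA^1_Y\times\AA^1)
\]
which vanishes on $\Omega\times\AA^1$.

Now regard $\AA^1_Y\times\AA^1$ as the affine line with coordinate $t$ over the base $Y\times\AA^1$. Lemma \ref{lm:finite}, applied to this base and to the same polynomial $f$, shows that $c'$ is pulled back from $Y\times\AA^1$. Since $\Omega\times\AA^1\to Y\times\AA^1$ has a section, $c'=0$. Hence $c|_U=\pi^*c'=0$. So the section $c$ of the sheaf $\mathcal N^n$ vanishes near every point of $X$, and $c=0$.
\end{proof}

\subsection{Comparison with Zariski cohomology}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:H0} and \ref{prop:Hn}, all the presheaves $\HH^n$ are $\AA^1$-invariant. It remains to compare the two topologies.

Let $E$ be the presheaf kernel or cokernel of $F\to F_\nis$, or one of the $\HH^n$ with $n>0$. In each case $E$ is an $\AA^1$-invariant $\MW$-presheaf with $E_\nis=0$. By (N3) every section of $E$ vanishes on a dense open subscheme, so $E_\zar=0$ by Corollary \ref{cor:inj}. The first two cases show that $F_\zar\to F_\nis$ is an isomorphism. The third shows that the higher direct images of $F_\nis$ from the Nisnevich site of $X$ to its Zariski site vanish. The Leray spectral sequence then gives $\HH^n_\zar(X,F_\nis)\simeq\HH^n_\nis(X,F_\nis)$ for all $n$.
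\end{proof}

\begin{rem}
We never reduced to a smooth divisor, and the perfectness of $k$ entered only through the construction of $\smc$. For Voevodsky's finite correspondences and ordinary divisors, (C1)--(C3) and Lemma \ref{lm:div} hold over any field. So the same proof gives Voevodsky's theorem, with integral coefficients, over every infinite field. We claim no priority for this statement: imperfect fields have been treated by Druzhinin, for framed presheaves, as reported in \cite[Theorem 2.9]{DKO}.
\end{rem}

\end{document}
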